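\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}\newcommand{\cZ}{\mathcal Z}
\newcommand{\sU}{\mathscr U}\newcommand{\sW}{\mathscr W}
\newcommand{\ot}{\mathbin{\overline\otimes}}
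\newcommand{\sn}{\mathsf n}\newcommand{\spp}{\mathsf p}\newcommand{\sss}{\mathsf s}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Group von Neumann algebras with a property (T) tensor factor]{Rigidity results for group von Neumann algebras with a property (T) tensor factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a property (T) wreath-like product group with free abelian base. Chifan, Fern\'andez Quero and Tan showed that if $W$ is perfect and $A$ is infinite abelian, then every group $H$ with $\cL(H)\cong\cL(A\times W)$ is the product of $W$ and an abelian group. We allow $A$ to be an \emph{arbitrary} countable group and drop perfectness. Then $H$ is always virtually a product with $W$, and in general no better. If $A$ is ICC, then $H\cong B\times W$ with $\cL(B)\cong\cL(A)$. If $A$ is abelian, we list all possible $H$. The main step is a splitting theorem for groups $H$ with $\cL(H)=\cL(W)\ot\cP$, valid for every ICC bi-exact property (T) group $W$ and every tracial $\cP$. We also determine all groups W$^*$-equivalent to an infinite direct sum of such wreath-like products; the answer differs from the one stated in the literature.
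\end{abstract}

\maketitle

\section{Introduction}

The algebra $\cL(G)$ that Murray and von Neumann \cite{MvN} attached to a countable group $G$ can forget almost everything about $G$. All infinite abelian groups give $L^\infty[0,1]$, and by Connes' theorem \cite{Co76} all nontrivial ICC amenable groups give the hyperfinite II$_1$ factor $\cR$.

At the other extreme, Popa's deformation/rigidity theory has produced groups that are determined by their von Neumann algebras. The first of these \emph{W$^*$-superrigid} groups were found in \cite{IPV}. The first with property (T) are the wreath-like products of Chifan, Ioana, Osin and Sun \cite{CIOS}. Property (T) alone does not suffice \cite{Zh}.

Direct products combine the two behaviors. If $W$ is superrigid, the most one can hope for is that every group $H$ with $\cL(H)\cong\cL(A\times W)$ has the form $B\times W$ with $\cL(B)\cong\cL(A)$. Chifan, Fern\'andez Quero and Tan \cite[Theorem A]{CFQT} proved this when $A$ is infinite abelian and $W$ is a perfect property (T) wreath-like product with free abelian base. Non-split central extensions were then treated in \cite{CFQOT,DV}.

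For non-amenable $A$ the question belongs to the study of product rigidity, begun in \cite{CdSS} and continued in \cite{DHI,DD,AMCFQ,CD,CN}, among other works. Those results impose conditions, such as bi-exactness, on both factors. To our knowledge none of them leaves the second factor arbitrary, as we do here.

\subsection{Statements of the main results}

Recall that $W\in\mathcal{WR}(C,D\curvearrowright I)$ if there is an extension $1\to\bigoplus_{i\in I}C_i\to W\xrightarrow{\epsilon}D\to1$ with $C_i\cong C$ and $gC_ig^{-1}=C_{\epsilon(g)i}$. Let $\sW$ be the class of such groups $W$ for which
\begin{itemize}
\item $W$ has property (T) and $C$ is nontrivial abelian;
\item $D$ is a nontrivial ICC subgroup of a hyperbolic group;
\item $D\curvearrowright I$ has amenable stabilizers.
\end{itemize}
These groups are ICC, and $\sW$ contains continuum many of them \cite{CIOS}.

\begin{thmA}
Let $W\in\sW$, let $A$ and $H$ be any countable groups, and let $\Theta:\cL(A\times W)\to\cL(H)$ be a $*$-isomorphism.
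\begin{enumerate}
\item If $A$ is ICC, then $H=B\times K$ with $K\cong W$ and $\cL(B)\cong\cL(A)$. Moreover, there are isomorphisms $\Theta_0:\cL(A)\to\cL(B)$ and $\delta:W\to K$, a character $\eta$ of $W$ and a unitary $w\in\cL(H)$ such that
\[\Theta(x\otimes u_g)=\eta(g)\,w\big(\Theta_0(x)\otimes v_{\delta(g)}\big)w^*\quad\text{for all }x\in\cL(A),\ g\in W.\]
\item If $A$ is abelian, then $H/Z(H)\cong W$, $Z(H)\cap[H,H]=1$ and $|Z(H)|=|A|$. Conversely, every group $H$ with these three properties satisfies $\cL(H)\cong\cL(A\times W)$.
\item If $A$ is arbitrary and $C$ is free abelian, then $H$ has a finite index subgroup $H_0$ with a finite central subgroup $F$ such that $H_0/F\cong B\times W_0$, for some group $B$ and some finite index subgroup $W_0\leqslant W$.
\end{enumerate}
\end{thmA}

When $W$ is perfect, (2) says that $H=Z(H)\times[H,H]$, which is the decomposition found in \cite{CFQT}. The exact conclusion $H\cong B\times W$ cannot be extended to all $A$. It fails for $A=\Z$ whenever $W$ is not perfect (Example \ref{ex1}), and it fails for some perfect $W$ when $A$ is neither abelian nor ICC (Example \ref{ex2}). So a virtual statement such as (3) is unavoidable.

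Theorem A follows by combining known superrigidity theorems for $\cL(W)$ with the next result, in which the wreath-like structure plays no role. It applies, for instance, to all nontrivial ICC hyperbolic groups with property (T).

\begin{thmB}
Let $W$ be a nontrivial ICC bi-exact group with property (T), let $\cP$ be any tracial von Neumann algebra, and let $H$ be any countable group with $\cL(H)=\cL(W)\ot\cP$.
\begin{enumerate}
\item There is a property (T) subgroup $K\leqslant H$ with finite center such that $KC_H(K)$ has finite index in $H$, and each of $\cL(C_H(K))$ and $\cP$ intertwines into the other. Moreover, $K/Z(K)$ has finite index in an ICC group $\Lambda$ with $\cL_c(\Lambda)\cong\cL(W)^t$, for some scalar $2$-cocycle $c$ and some $t>0$.
\item If $\cP$ is a II$_1$ factor, then $H=H_1\times H_2$, and there are $t>0$ and a unitary $w$ with $w\cL(H_1)w^*=\cL(W)^t$ and $w\cL(H_2)w^*=\cP^{1/t}$.
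\end{enumerate}
\end{thmB}

As in earlier work, the proof starts from the comultiplication $\Delta$ of $\cL(H)$ \cite{IPV}. Relative solidity \cite{Oz,OP04} shows that $\Delta(\cL(W))$ or $\Delta(\cP)$ intertwines into $\cP\ot\cL(H)$. In the second case Ioana's ultrapower technique \cite{Io}, used as in \cite{CdSS,DHI}, produces commuting subgroups.

The difficulty is to show that the second case occurs when nothing is known about $\cP$. To each subgroup $\Sigma\leqslant H$ we attach the projection on which $\cL(\Sigma)$ contains a corner of $\cL(W)$. These projections commute, and they define an invariant random subgroup of $H$. If the second case fails, a uniform bound on $\cL(W)$-central vectors, applied to the powers of the associated character, puts a corner of $\cL(W)$ inside an abelian subgroup. We do not know whether bi-exactness can be removed from Theorem B.

Whether W$^*$-superrigidity passes to direct products is a well-known question. Theorem A(1) answers it for ICC groups when one factor lies in $\sW$.

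\begin{corC}
If $W\in\sW$ and $A$ is any W$^*$-superrigid ICC group, then $A\times W$ is W$^*$-superrigid.
\end{corC}

Iterating Theorem A(1) also settles the case of infinite direct sums.

\begin{thmD}
Let $G=\bigoplus_{n\in\mathbb N}W_n$ with $W_n\in\sW$. A countable group $H$ satisfies $\cL(H)\cong\cL(G)$ if and only if it is ICC and has a normal subgroup $K=\bigoplus_nK_n$ such that $K_n\cong W_n$, each $K_n$ is a direct factor of $H$, and $H/K$ is amenable.
\end{thmD}

The statements in \cite[Theorem A]{CU}, \cite[Theorem 6.2]{DD} and \cite{AMCOS,CY} go further for sums of property (T) groups: they assert that $H$ is the direct product of such an infinite sum and an amenable group. The elementary Example \ref{ex3} shows that this last assertion is false. The decompositions that these papers obtain at each finite stage are not affected by the example.

\subsection{Organization of the article}
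Section 2 collects the quoted results. Section 3 derives two consequences of bi-exactness. Section 4 introduces the projections attached to subgroups, and Section 5 uses them to find commuting subgroups of $H$. Theorem B is proved in Section 6. Section 7 contains the proof of Theorem A and the examples showing its sharpness. Section 8 treats infinite direct sums.

\section{Intertwining, superrigidity and bi-exact groups}

For $\Sigma\leqslant H$, let $vC_H(\Sigma)$ be the group of elements of $H$ with finite $\Sigma$-conjugacy class, and put $H^{fc}=vC_H(H)$. Recall that $\cL(\Sigma)'\cap\cL(H)\subseteq\cL(vC_H(\Sigma))$.

We write $\prec$ and $\prec^s$ for Popa's intertwining \cite{Po} and its strong form, and we use relative amenability as in \cite{OP10}. We let $\ell^\infty(W)$ act on the first leg of $L^2(\cL(W)\ot\cQ)=\ell^2(W)\otimes L^2(\cQ)$, and denote by $\Pi_F$ the projection $1_F$.

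\begin{lem}\label{facts}
Let $\cA\subseteq p\cM p$ and $\cB\subseteq q\cM q$ be subalgebras of a tracial von Neumann algebra. In (c)--(e) assume $q=1$.
\begin{enumerate}
\item[(a)] If $\cA\prec\cB$, then $\cB'\cap q\cM q\prec\cA'\cap p\cM p$ \cite[Lemma 3.5]{Va08}.
\item[(b)] There is a projection $r\in p\cM p$ commuting with the normalizer of $\cA$ such that $\cA r\prec^s\cB$ and $\cA(p-r)\nprec\cB$ \cite[Lemma 2.4]{DHI}.
\item[(c)] If $\cA\prec^s\cB$, then $\cA$ is amenable relative to $\cB$ \cite[Lemma 2.6]{DHI}. The converse holds if $\cA$ is generated by a representation of a property (T) group.
\item[(d)] Let $\cB_1,\cB_2$ be regular subalgebras forming a commuting square. If $\cA$ is amenable relative to both, then it is amenable relative to $\cB_1\cap\cB_2$ \cite[Proposition 2.7]{PV}. The same holds for $\prec^s$ \cite[Lemma 2.8]{DHI}.
\item[(e)] Let $\cM=\cL(W)\ot\cB$. Then $\cA\prec\cB$ if and only if $\inf_{a\in\sU(\cA)}\|\Pi_Fa\|_2>0$ for some finite $F\subset W$. Also, $\cA\prec^s\cB$ if and only if $\inf_F\sup_{a\in\sU(\cA)}\|(1-\Pi_F)a\|_2=0$ \cite[Section 2]{Va13}.
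\end{enumerate}
\end{lem}

\begin{thm}\label{super}
Let $W\in\sW$ and $t>0$.
\begin{enumerate}
\item[(a)] \cite[Theorem 1.3]{CIOS} If $\theta:\cL(W)^t\to\cL(K)$ is a $*$-isomorphism, then $t=1$ and $\theta(u_g)=\eta(g)wv_{\delta(g)}w^*$ for an isomorphism $\delta:W\to K$, a character $\eta$ and a unitary $w$.
\item[(b)] Suppose $\cL(W)^t\cong\cL_c(\Lambda)$ with $\Lambda$ ICC. If $t\leq1$ \cite[Theorem C]{CFQT}, or if $C$ is free abelian \cite[Theorem F]{CFQOT}, then $t=1$, $\Lambda\cong W$ and $c$ is a coboundary.
\end{enumerate}
\end{thm}

A group $W$ is \emph{bi-exact} \cite[Chapter 15]{BO} if it is exact and, for $J=W$, there is a map $\nu:W\to\Prob(J)$ with
\begin{equation}\label{nu}
\lim_{x\to\infty}\|\nu(gxh)-g\nu(x)\|_1=0\quad\text{for all }g,h\in W.
\end{equation}
Subgroups of hyperbolic groups are bi-exact.

Suppose that $W$ is exact and that \eqref{nu} holds for some $W$-set $J$ with amenable stabilizers. There is an equivariant map $J\to\Prob(\beta W)$, and $W\curvearrowright\beta W$ is amenable. So for every finite $E\subset W$ and $\eps>0$ there are a finite $F\subset W$ and a map $m:J\to\Prob(F)$ with $\sup_j\|m(gj)-gm(j)\|_1\leq\eps$ for $g\in E$. Composing with $\nu$ gives $\mu:W\to\Prob(F)$ such that
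\begin{equation}\label{mu}
\limsup_{x\to\infty}\|\mu(gx)-g\mu(x)\|_1\leq\eps\ \ (g\in E),\qquad\lim_{x\to\infty}\|\mu(xh)-\mu(x)\|_1=0\ \ (h\in W).
\end{equation}
The existence of such maps $\mu$ is equivalent to bi-exactness \cite[Section 15.2]{BO}, and it is all we use.

The next result is due to Chifan and Yang \cite{CY}. We include a short proof, modeled on Ozawa's argument for wreath products \cite[Section 15.3]{BO}.

\begin{prop}\label{biexact}
Every $W\in\sW$ is bi-exact.
\end{prop}

\begin{proof}
The group $W$ is exact and acts on $J=D\sqcup I$ with amenable stabilizers, so it suffices to construct $\nu$. Fix a proper length function $|\cdot|$ on $W$ and put $\ell(x)=\min\{|y|:\epsilon(y)=\epsilon(x)\}$. Bi-exactness of $D$ gives $\nu_1:W\to\Prob(D)$ satisfying \eqref{nu} as $\ell(x)\to\infty$.

Fix a section $s$ of $\epsilon$, write $x=b(x)s(\epsilon(x))$ with $b(x)\in\bigoplus_iC_i$, and put $\zeta(x)=(|b(x)_i|)_i\in\ell^1(I)$. We have $b(gxh)=gb(x)g^{-1}c$, where $c$ depends only on $g$, $h$ and $\epsilon(x)$. With these three fixed,
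\[\|\zeta(gxh)-g\zeta(x)\|_1\leq2|g|\,|\operatorname{supp}b(x)|+O(1),\]
and this is $o(\|\zeta(x)\|_1)$ because $|\cdot|$ is proper. So $\nu_2=\zeta/\|\zeta\|_1$, defined arbitrarily where $\zeta=0$, satisfies \eqref{nu} as $x\to\infty$ with $\ell(x)$ bounded.

By a diagonal argument there is a $1$-Lipschitz function $\rho\geq1$, tending to infinity, such that $\nu_2$ satisfies \eqref{nu} as $x\to\infty$ with $\ell(x)\leq\rho(|x|)$. Let $\beta:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Then $t(x)=\beta(\ell(x)/\rho(|x|))$ satisfies $t(gxh)-t(x)\to0$. Hence $\nu=(1-t)\nu_1+t\nu_2$ satisfies \eqref{nu}.
\end{proof}

\section{Central vectors and bi-exactness}

\subsection{Relative solidity}
Statements of the following kind go back to \cite{Oz,OP04}; see also \cite{Is,DD}. We give a proof to make clear that nothing is required of $\cQ$.

\begin{prop}\label{solid}
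Let $W$ be bi-exact, let $\cQ$ be tracial, and put $\cM=\cL(W)\ot\cQ$. Let $\cA,\cB\subseteq r\cM r$ be commuting subalgebras. If $\cB\nprec\cQ$, then $\cA$ is amenable relative to $\cQ$.
\end{prop}

\begin{proof}
Choose $b_n\in\sU(\cB)$ with $\|\Pi_F(xb_ny)\|_2\to0$ for all $x,y\in\cM$ and all finite $F$. Let $b=(b_n)\in\cM^\omega$, and view $\cK=\overline{\cM b\cM}$ inside the Hilbert space ultrapower $L^2(\cM)^\omega$. For $T\in\mathbb B(L^2(\cM))$, let $\Psi(T)$ be the compression of $T^\omega$ to $\cK$. The map $\Psi$ is u.c.p., is bimodular over left and right multiplications, and vanishes on $c_0(W)$.

Let $\mathcal C\subset\mathbb B(\cK)$ be the commutant of the left $\cQ$-action and the right $\cM$-action. It contains the left multiplications $\lambda_g$, $g\in W$. It also contains $\Psi(f)$ whenever $f\in\ell^\infty(W)$ satisfies $f(\cdot\,h)-f\in c_0(W)$ for all $h$. Indeed, $\Psi(f)$ then commutes with the right actions of $W$ and $\cQ$, and the right action on $\cK$ is normal.

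Take $\mu$ as in \eqref{mu} and put $\mu_y(x)=\mu(x)(y)$. Define $\tilde\eta_y=\lambda_y^*\mu_y^{1/2}|_{\cK}:\cK\to L^2(\cM)^\omega$ for $y\in W$; this vanishes for $y\notin F$. By the previous paragraph, the positive matrix $[\tilde\eta_y^*\tilde\eta_{y'}]_{y,y'\in F}$ has entries in $\mathcal C$. Let $\eta_y:\cK\to\cK\otimes\ell^2(F)$ be the columns of its square root, and put $\eta_y=0$ for $y\notin F$. The families $(\eta_y)$ and $(\tilde\eta_y)$ have the same Gram matrix. Hence $\sum_y\eta_y^*\eta_y=1$ and, for $g\in E$,
\[\sum_y|\eta_{gy}\lambda_g-\eta_y|^2=\Psi\Big(x\mapsto\|(g^{-1}\mu(gx))^{1/2}-\mu(x)^{1/2}\|_2^2\Big)\leq\eps.\]

Let $\mathcal T\cong\langle\cM,e_\cQ\rangle^{\rm op}$ be the commutant of the left $\cQ$-action on $L^2(\cM)$. For $T\in\mathcal T$ put $\Psi_\mu(T)=\sum_y\eta_y^*(\Psi(T)\otimes1)\eta_y$. The map $\Psi_\mu$ is u.c.p.\ and $\cM^{\rm op}$-bimodular, its values commute with the left $\cQ$-action, and $\|[\lambda_g,\Psi_\mu(T)]\|\leq2\eps^{1/2}\|T\|$ for $g\in E$.

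Let $\Psi_\infty$ be a point-weak limit as $E\uparrow W$ and $\eps\to0$. Its values commute with the left $\cM$-action. Since $ab=ba$ for $a\in\cA$, the functional $T\mapsto\langle\Psi_\infty(T)b,b\rangle$ is $\cA^{\rm op}$-central. It restricts to $\tau(r\,\cdot)$ on $\cM^{\rm op}$. So $\cA$ is amenable relative to $\cQ$.
\end{proof}

\subsection{A uniform bound}
Until the end of Section 6 we work under the hypotheses of Theorem B and write
\[\cM=\cL(H)=\cN\ot\cP,\qquad\cN=\cL(W),\qquad\cZ=\mathscr Z(\cM)=\mathscr Z(\cP).\]
The canonical unitaries are $(u_g)_{g\in W}$ and $(v_h)_{h\in H}$. Since $\cN$ is a factor, the canonical trace $\tau$ of $\cL(H)$ is a product trace.

A unitary representation $\pi$ of $H$ on $\cH_\pi$ gives an $\cM$-bimodule $L^2(\cM)\otimes\cH_\pi$. The left action is $\theta_\pi(v_h)=v_h\otimes\pi(h)$, and the right action is on the first leg. We call a vector $\xi$ \emph{tracial} if $\langle\theta_\pi(x)\xi,\xi\rangle=\langle(x\otimes1)\xi,\xi\rangle=\tau(x)$ for all $x\in\cM$.

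\begin{prop}\label{uniform}
For every $\eps>0$ there is a finite set $F\subset W$ such that $\|(1-\Pi_F)\xi\|\leq\eps$ for every $\pi$ and every tracial $\cN$-central vector $\xi\in L^2(\cM)\otimes\cH_\pi$.
\end{prop}

\begin{proof}
Otherwise there are $F_n\uparrow W$, representations $\pi_n$ and tracial $\cN$-central vectors $\xi_n$ with $\|(1-\Pi_{F_n})\xi_n\|>\eps$. Work in the ultraproduct Hilbert space, with $\xi=(\xi_n)$, $\pi=(\pi_n)$ and $\theta=(\theta_{\pi_n})$. Put $\Pi=1-\bigvee_F\Pi_F$, so that $\|\Pi\xi\|\geq\eps$.

Let $f\in\ell^\infty(W)$ satisfy $f(g\,\cdot)-f\in c_0(W)$ for all $g$. Then $f\Pi$ commutes with $x_0\otimes\pi(h)$ for all $x_0\in\C W\odot\cP$ and $h\in H$. Every $\eta\in\{\theta(v_k)\xi:k\in H\}$ satisfies $\|(y\otimes1)\eta\|=\|y\|_2$ for $y\in\cM$. Approximating $v_h$ by $x_0$ in $\|\cdot\|_2$, we get
\[\langle f\Pi\,\theta(v_h)\eta,\eta'\rangle=\langle f\Pi\,\eta,\theta(v_h)^*\eta'\rangle\]
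for any two such vectors. They span $\overline{\theta(\cM)\xi}$, on which $\theta$ is normal. So the compression of $f\Pi$ to this space commutes with $\theta(\cM)$.

Since $\theta(u_g)\xi=\xi u_g$, the functional $\varphi(f)=\langle f\Pi\xi,\xi\rangle$ is invariant under right translations on such functions $f$. It vanishes on $c_0(W)$. Apply it to $f_y(x)=\mu(x^{-1})(y)$, with $\mu$ as in \eqref{mu}. The probability measures $y\mapsto\varphi(f_y)/\varphi(1)$ on $W$ are almost invariant, so $W$ is amenable. This is impossible for an infinite property (T) group.
\end{proof}

\section{Support projections of subgroups}

For $S\subset H$, let $\PP_S$ be the projection of $L^2(\cM)=\ell^2(H)$ onto $\ell^2(S)$. Let $\cA$ be either $\cN$ or $\cP$, and let $\Sigma\leqslant H$. Consider the closed span of the $\cA$-$\cL(\Sigma)$-subbimodules of $L^2(\cM)$ of finite right dimension. It is invariant under left multiplication by $\cA$ and $\cA'\cap\cM$, which generate $\cM$. It is also invariant under right multiplication by $\cL(\Sigma)$ and $\cL(\Sigma)'\cap\cM$. Hence it equals $L^2(\cM)\sss(\Sigma)$ for a projection
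\[\sss(\Sigma)\in\mathscr Z(\cL(\Sigma)'\cap\cM).\]
For a projection $r$ in this center, $\cA\prec\cL(\Sigma)r$ if and only if $r\sss(\Sigma)\neq0$. We write $\sss=\sn$ when $\cA=\cN$, and $\sss=\spp$ when $\cA=\cP$.

\begin{lem}\label{net}
If $\xi\in L^2(\cM)\sss(\Sigma)$, then $\inf_F\sup_{u\in\sU(\cA)}\|(1-\PP_{F\Sigma})u\xi\|_2=0$, where $F$ runs over the finite subsets of $H$. Moreover, there is a single net $u_i\in\sU(\cA)$ such that $\|\PP_{F\Sigma}u_i\xi\|_2\to0$ for all $\Sigma$, all finite $F$ and all $\xi\in L^2(\cM)(1-\sss(\Sigma))$.
\end{lem}

\begin{proof}
For the first part we may assume $\xi=e\hat x$, where $x\in\cM$ and $e\in\cA'\cap\langle\cM,e_{\cL(\Sigma)}\rangle$ is a projection of finite trace. Then $\|(1-\PP_{F\Sigma})u\xi\|_2\leq\|(1-\PP_{F\Sigma})e\|_{2,\Tr}\|x\|$, which tends to $0$.

If the second part fails, there are finitely many $\Sigma_j$ and $\xi_j\in L^2(\cM)(1-\sss(\Sigma_j))$, a finite $F$ and $\delta>0$ with $\sum_j\|\PP_{F\Sigma_j}u\xi_j\|_2^2\geq\delta$ for all $u\in\sU(\cA)$. Let $(T_j)$ be the element of minimal $\|\cdot\|_{2,\Tr}$ in the weakly closed convex hull of the tuples $(u^*\PP_{F\Sigma_j}u)_j$. Each $T_j$ is positive, has finite trace and commutes with $\cA$, so its range lies in $L^2(\cM)\sss(\Sigma_j)$. This contradicts $\sum_j\langle T_j\xi_j,\xi_j\rangle\geq\delta$.
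\end{proof}

Fix a cofinal ultrafilter on this net. In the corresponding ultrapower of $L^2(\cM)$ put $\mathbf u\xi=(u_i\xi)_i$ and $\mathbf P_\Sigma=\bigvee_F\PP_{F\Sigma}$. The map $\xi\mapsto\mathbf u\xi$ is isometric, and Lemma \ref{net} says that
\begin{equation}\label{key}
\mathbf P_\Sigma(\mathbf u\xi)=\mathbf u\big(\xi\,\sss(\Sigma)\big)\quad\text{for all }\Sigma\leqslant H\text{ and }\xi\in L^2(\cM).
\end{equation}

\begin{lem}\label{supp}
\begin{enumerate}
\item We have $\sss(\Sigma_1)\sss(\Sigma_2)=\sss(\Sigma_1\cap\Sigma_2)$; in particular these projections commute and increase with $\Sigma$. Also $\sss(h\Sigma h^{-1})=v_h\sss(\Sigma)v_h^*$, and $\sss$ is unchanged by passing to a finite index subgroup.
\item $(\cL(\Sigma)'\cap\cM)\sn(\Sigma)\prec^s\cP$ and $(\cL(\Sigma)'\cap\cM)\spp(\Sigma)\prec^s\cN\ot\cZ$.
\item If $\Sigma_j\uparrow\Sigma$, then $\sn(\Sigma_j)\uparrow\sn(\Sigma)$. If $\Sigma_0\lhd\Sigma$ has amenable quotient, then $\sn(\Sigma_0)=\sn(\Sigma)$. In particular $\sn(\Sigma)=0$ for amenable $\Sigma$.
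\item If $\sn(\Sigma_1)\spp(\Sigma_2)\neq0$, then $\langle\Sigma_1,\Sigma_2\rangle$ has finite index in $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A left coset of $\Sigma_1$ meets a left coset of $\Sigma_2$ in at most one left coset of $\Sigma_1\cap\Sigma_2$. Hence $\mathbf P_{\Sigma_1}\mathbf P_{\Sigma_2}=\mathbf P_{\Sigma_1\cap\Sigma_2}$, and \eqref{key} gives the formula. The other assertions are immediate from \eqref{key}.

(2) This follows from Lemma \ref{facts}(a) and (b).

(3) In the second case put $\Sigma_j=\Sigma_0$ for all $j$. In both cases there are positive definite functions $\varphi_j\to1$ on $\Sigma$, with $\varphi_j$ supported on finitely many left cosets of $\Sigma_j$. The projection $r=\sn(\Sigma)-\bigvee_j\sn(\Sigma_j)$ commutes with $\cL(\Sigma)$. If $r\neq0$, there are a projection $p\in\cN$, a homomorphism $\theta:p\cN p\to\cL(\Sigma)$ and a nonzero partial isometry $w=pwr$ with $xw=w\theta(x)$.

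By property (T), the multipliers of the $\varphi_j$ converge uniformly on the unit ball of $\theta(p\cN p)$. So, given $\eps>0$, there are $j$ and a finite $F$ such that $xw$ is within $\eps$ of $\ell^2(F\Sigma_j)$ for all $x$ in the unit ball of $p\cN p$. Fix partial isometries $b_1,\dots,b_m\in\cN p$ with $\sum_kb_kb_k^*=1$. For $u\in\sU(\cN)$, the element $uw=\sum_kb_k(b_k^*up)w$ is then within $2m\eps$ of $\ell^2(F'\Sigma_j)$, for a finite $F'$ independent of $u$. For small $\eps$, \eqref{key} gives $w\sn(\Sigma_j)\neq0$. This contradicts $w=wr$.

(4) Put $\Lambda=\langle\Sigma_1,\Sigma_2\rangle$. By (1), $q=\sn(\Lambda)\spp(\Lambda)$ is a nonzero projection, and it commutes with $\cL(\Lambda)$. By Lemma \ref{net} there is a finite $F$ such that, for every $a\in\sU(\cP)$, the element $aq$ is within $\eps$ of $\sum_{g\in F}v_gqy_g$ for some contractions $y_g\in\cL(\Lambda)$. Applying the same lemma to the vectors $v_gq$, we find a finite $F'$ such that $uaq$ is within $2\eps$ of $\ell^2(F'\Lambda)$ for all $u\in\sU(\cN)$ and $a\in\sU(\cP)$. The unitaries $ua$ form a group generating $\cM$. Hence $\cM\prec\cL(\Lambda)$, and so $\Lambda$ has finite index.
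\end{proof}

\section{Reconstruction of commuting subgroups}

\subsection{Split bimodules}
Call an $\cM$-bimodule \emph{split} if, as an $\cN$-bimodule, it is a multiple of $L^2(\cN)$. Equivalently, it has the form $L^2(\cN)\otimes\cK$ for a $\cP$-bimodule $\cK$. Splitness passes to subbimodules, contragredients, Connes tensor products and direct integrals.

Call a positive definite function $\varphi$ on $H$ \emph{split} if $L^2(\cM)\otimes\cH_\pi$ is split for its GNS representation $\pi$. This is the bimodule of the multiplier $v_h\mapsto\varphi(h)v_h$. So products and averages of split functions are split.

\begin{lem}\label{mono}
If $\Sigma\leqslant\Lambda\leqslant H$ and $1_\Sigma$ is split, then $1_\Lambda$ is split.
\end{lem}

\begin{proof}
The bimodule of $1_\Sigma$ is $L^2(\langle\cM,e_{\cL(\Sigma)}\rangle)=L^2(\cN)\otimes\cK$. Left multiplication commutes with the right $\cN$-action, so
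\[\cN\subseteq\langle\cM,e_{\cL(\Lambda)}\rangle\subseteq\langle\cM,e_{\cL(\Sigma)}\rangle\subseteq\cN\ot\mathbb B(\cK).\]
By the splitting theorem of Ge and Kadison \cite{GK}, every intermediate algebra has the form $\cN\ot\cP_0$. The standard bimodule of such an algebra is split.
\end{proof}

The next lemma is a variant of the ultrapower technique of \cite{Io}. For an ultrafilter $\omega$ on $H$, define the subgroup
\[\Sigma_\omega=\{g\in H:\ hC_H(g)\in\omega\text{ for some }h\in H\}.\]

\begin{lem}\label{ultra}
Put $\kappa=\sup_F\lim_{h\to\omega}\|\Pi_Fv_h\|_2$. If $\kappa>0$, then $\Sigma_\omega$ is non-amenable. If $\kappa=1$, then $1_{\Sigma_\omega}$ is split.
\end{lem}

\begin{proof}
Let $v=(v_h)_h\in\cM^\omega$ and $\cK=\overline{\cM v\cM}$. The element $vv_gv^*$ is a canonical unitary of $\cM$ if $g\in\Sigma_\omega$, and is orthogonal to $\cM$ otherwise. Hence
\begin{equation}\label{cp}
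\EE_\cM\big(v^*\EE_\cM(vxv^*)v\big)=\EE_{\cL(\Sigma_\omega)}(x),\qquad\|\EE_\cM(vxv^*)\|_2=\|\EE_{\cL(\Sigma_\omega)}(x)\|_2\qquad(x\in\cM).
\end{equation}
The projection of $v$ onto the split bimodule $L^2(\cN\vee\cP^\omega)$ has norm at least $\kappa$. If $\kappa=1$, then $\cK$ is split. By \eqref{cp}, the bimodule of $1_{\Sigma_\omega}$ embeds in a Connes tensor product of $\cK$ and its contragredient, so it is split too.

If $\kappa>0$, then $\cK$ has a nonzero split subbimodule, and hence a nonzero $\cN$-central vector. For $u\in\sU(\cN)$ and $x,x',y,y'\in\cM$, \eqref{cp} gives
\[|\langle uxvyu^*,x'vy'\rangle|\leq\|x\|\|x'\|\,\|\EE_{\cL(\Sigma_\omega)}(yu^*y'^*)\|_2.\]
So the existence of a central vector forces $\cN\prec\cL(\Sigma_\omega)$. By Lemma \ref{supp}(3), $\Sigma_\omega$ is non-amenable.
\end{proof}

\subsection{The position of the comultiplication}
Let $\Delta:\cM\to\cM\ot\cM=\cN\ot(\cP\ot\cM)$ be given by $\Delta(v_h)=v_h\otimes v_h$. Writing $\Pi_F$ also for $\Pi_F\otimes1$, we have
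\begin{equation}\label{fourier}
\|\Pi_F\Delta(x)\|_2^2=\sum_{h\in H}|\tau(xv_h^*)|^2\,\|\Pi_Fv_h\|_2^2.
\end{equation}

\begin{prop}\label{main}
$\Delta(\cN)\not\prec^s\cP\ot\cM$.
\end{prop}

\begin{proof}
Suppose the contrary. By Lemma \ref{facts}(e) there are finite sets $F_j\subset W$ with $\|(1-\Pi_{F_j})\Delta(u)\|_2^2\leq4^{-j}$ for all $u\in\sU(\cN)$. Put
\[S_k=\{h\in H:\|(1-\Pi_{F_j})v_h\|_2^2\leq2^{-j}\text{ for all }j\geq k\}.\]
By \eqref{fourier} and Markov's inequality, $\|(1-\PP_{S_k})u\|_2^2\leq2^{1-k}$ for all $u\in\sU(\cN)$. Let $\mathscr S$ be the countable family of sets $S_kE$ with $E\subset H$ finite. It has two properties, where $\mathbf u$ refers to $\cA=\cN$.
\begin{enumerate}
\item[(i)] Every ultrafilter containing some $S\in\mathscr S$ has $\kappa=1$. To see this, approximate each $v_e$, $e\in E$, by an element of $\C W\odot\cP$.
\item[(ii)] Every vector $\mathbf u\xi$ lies in the range of $\bigvee_{S\in\mathscr S}\PP_S$. This is clear for $\xi\in\C H$, and follows in general by density.
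\end{enumerate}

Put $s_h=\sn(C_H(h))$. By Lemma \ref{supp}(1) these projections commute, and
\[s_1=1,\qquad s_{h^{-1}}=s_h,\qquad s_hs_k\leq s_{hk},\qquad s_{ghg^{-1}}=v_gs_hv_g^*.\]
So their joint distribution under $\tau$ is a conjugation invariant probability measure $\nu$ on the set of subgroups of $H$. The function $\chi(h)=\tau(s_h)=\int1_\Lambda(h)\,d\nu(\Lambda)$ is positive definite and conjugation invariant, with values in $[0,1]$.

\begin{claim}\label{c1}
The function $\chi$ is split.
\end{claim}

For $S\in\mathscr S$, call a subgroup $\Lambda$ \emph{$S$-bad} if $S$ is covered by finitely many left cosets of centralizers $C_H(g)$ with $g\notin\Lambda$. The spectral projection $b_S$ of the set of $S$-bad subgroups is the supremum of the products $\prod_i(1-s_{g_i})$, taken over the finite families $(g_i)$ occurring in such covers.

If $\xi\in L^2(\cM)\prod_i(1-s_{g_i})$, then $\mathbf P_{C_H(g_i)}(\mathbf u\xi)=0$ for all $i$ by \eqref{key}, and so $\PP_S(\mathbf u\xi)=0$. Therefore $\PP_S(\mathbf u\xi)=0$ for all $\xi\in L^2(\cM)b_S$. Applying this to $b=\bigwedge_Sb_S$ and using (ii), we get $b=0$.

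So for almost every $\Lambda$ there is $S\in\mathscr S$ for which $\Lambda$ is not $S$-bad. Then some ultrafilter $\omega\ni S$ contains no coset $hC_H(g)$ with $g\notin\Lambda$; that is, $\Sigma_\omega\leqslant\Lambda$. By (i) and Lemmas \ref{ultra} and \ref{mono}, $1_\Lambda$ is split. Averaging over $\Lambda$ proves the claim.

\begin{claim}\label{c2}
The subgroup $\Omega=\{h\in H:s_h=1\}$ satisfies $\cN\prec\cL(\Omega)$.
\end{claim}

Each power $\chi^n$ is split. Since it is conjugation invariant, its GNS representation $\pi_n$ generates a tracial von Neumann algebra $\cQ_n$. The associated bimodule is $L^2(\cM\ot\cQ_n)$, with left action $\theta_n=\theta_{\pi_n}:\cM\to\cM\ot\cQ_n$. Let $\cK_n$ be its space of $\cN$-central vectors.

The space $\cK_n$ is stable under polar decomposition. Let $w_n$ be a maximal partial isometry in it. Then $(1-w_nw_n^*)\cK_n(1-w_n^*w_n)=0$, and $w_n^*w_n$ commutes with $\cN$. Since $\cK_n\cN$ is total, the equivalent projections $1-w_nw_n^*$ and $1-w_n^*w_n$ have orthogonal central supports. So $w_n$ is a unitary, and in particular a tracial vector.

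Proposition \ref{uniform} gives a finite $F\subset W$, independent of $n$, with $\|\Pi_Fw_n\|_2^2\geq\frac12$. After passing to a subsequence, there is $k\in F$ such that $a_n=\EE_{\cP\ot\cQ_n}(u_k^*w_n)$ satisfies $\|a_n\|_2^2\geq\delta:=1/(2|F|)$. The vector $w_na_n^*$ is $\cN$-central, has norm at most $1$, and satisfies $\langle w_na_n^*,u_k\otimes1\rangle=\|a_n\|_2^2$. Consequently, for every finitely supported probability measure $m$ on $W$,
\[\Big\|\sum_gm(g)\,\theta_n(u_g)(u_ku_g^*\otimes1)\Big\|_2\geq\delta.\]
The left side depends continuously on the function $\chi^n$, and $\chi^n\to1_\Omega$ pointwise. So the same inequalities hold in the bimodule $L^2(\langle\cM,e_{\cL(\Omega)}\rangle)$. There they say that the convex hull of the $W$-conjugates of $e_{\cL(\Omega)}u_k$ stays away from $0$. The element of minimal norm in its closure is a nonzero $\cN$-central vector, which proves the claim.

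\smallskip
By Claim \ref{c2} and Lemma \ref{supp}(3), there is $K=\langle k_1,\dots,k_m\rangle\leqslant\Omega$ with $\sn(K)\neq0$. On the other hand $\sn(C_H(K))=s_{k_1}\cdots s_{k_m}=1$. Hence $\sn(Z(K))=\sn(K)\sn(C_H(K))\neq0$. This is impossible, because $Z(K)$ is abelian.
\end{proof}

\begin{prop}\label{pair}
There is a finitely generated subgroup $K\leqslant H$ with $\sn(K)\spp(C_H(K))\neq0$.
\end{prop}

\begin{proof}
By Proposition \ref{main} and Lemma \ref{facts}(b), there is a nonzero projection $r$ commuting with $\Delta(\cM)$ such that $\Delta(\cN)r\nprec\cP\ot\cM$. By Lemma \ref{facts}(c), $\Delta(\cN)r$ is not amenable relative to $\cP\ot\cM$. So Proposition \ref{solid} gives $\Delta(\cP)\prec\cP\ot\cM$.

By Lemma \ref{facts}(e) and \eqref{fourier}, there are a finite $F$ and $\delta>0$ such that the set $S=\{h:\|\Pi_Fv_h\|_2^2\geq\delta\}$ satisfies $\|\PP_Sa\|_2^2\geq\delta$ for all $a\in\sU(\cP)$. By Lemma \ref{ultra}, every ultrafilter containing $S$ contains a coset $hC_H(\Sigma)$ with $\Sigma$ finitely generated and non-amenable. By compactness, finitely many such cosets cover $S$. Applying \eqref{key} with $\cA=\cP$, we find a non-amenable $\Sigma$ such that $\Omega=C_H(\Sigma)$ satisfies $f:=\spp(\Omega)\neq0$.

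By Lemma \ref{supp}(2), $\cL(\Sigma)f$ is amenable relative to $\cN\ot\cZ$. If it were also amenable relative to $\cP$, then by Lemma \ref{facts}(d) it would be amenable relative to $\cZ$, and $\Sigma$ would be amenable. So Proposition \ref{solid} gives $\cL(\Omega)f\prec\cP$.

By Lemma \ref{facts}(a), $\cN\prec(\cL(\Omega)'\cap\cM)f$. Since $\cL(\Omega)'\cap\cM\subseteq\cL(vC_H(\Omega))$, this implies $\sn(vC_H(\Omega))f\neq0$. By Lemma \ref{supp}(3), there is a finitely generated $K\leqslant vC_H(\Omega)$ with $\sn(K)f\neq0$. Finally, $\Omega\cap C_H(K)$ has finite index in $\Omega$, so $f\leq\spp(C_H(K))$.
\end{proof}

\section{Proof of Theorem B}

Call a subgroup $K$ \emph{admissible} if it satisfies Proposition \ref{pair}. For such a $K$ put $B=C_H(K)$ and $q=\sn(K)\spp(B)$. The projections $\sn(K)$ and $\spp(B)$ commute with $\cL(KB)$ and with each other. By Lemma \ref{supp},
\begin{equation}\label{adm}
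[H:KB]<\infty,\qquad\cL(B)q\prec^s\cP,\qquad\cL(K)q\subseteq(\cL(B)'\cap\cM)q\prec^s\cN\ot\cZ.
\end{equation}
A finitely generated subgroup of $K$ is again admissible if it has finite index, or if it is normal with amenable quotient.

\begin{claim}\label{red}
Every admissible $K$ has a finite index subgroup $K_0$ with $C_H(K_0)=vC_H(K_0)$.
\end{claim}

\begin{proof}
Put $m=[H:KB]$, and note that $K^{fc}\subseteq H^{fc}$. We first show that the $H$-conjugacy classes of elements of $K^{fc}$ have bounded size.

Since $\cL(K)\prec\cN\ot\cZ$, there are contractions $a_i,b_i\in\cP$, $1\leq i\leq l$, and $\delta>0$ with
\[\sum_i\|\EE_{\cN\ot\cZ}(a_iv_kb_i)\|_2^2\geq2\delta\quad\text{for all }k\in K.\]
Take $F$ from Proposition \ref{uniform} for $\eps^2=\delta/(lm)$. Let $k\in K^{fc}$ have $H$-class $O$, and let $\pi$ be the conjugation representation on $\ell^2(O)$. The vector $|O|^{-1/2}\sum_{h\in O}v_h\otimes\delta_h$ is tracial and $\cM$-central. So the average of $\|(1-\Pi_F)v_h\|_2^2$ over $O$ is at most $\eps^2$.

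The $K$-class of $k$ has at least $|O|/m$ elements, so it contains some $k'$ with $\|(1-\Pi_F)v_{k'}\|_2^2\leq\delta/l$. Since $\Pi_F$ is $\cP$-bimodular and commutes with $\EE_{\cN\ot\cZ}$, we obtain
\[\sum_i\sum_{g\in F}\|\EE_\cZ(v_{k'}b_iu_g^*a_i)\|_2^2\geq\delta.\]
Approximate the elements $b_iu_g^*a_i$ by elements of $\C H$, and recall that $\|\EE_\cZ(v_h)\|_2^{-2}$ is the size of the class of $h$. We get a finite set $Y\subset H$, independent of $k$, such that $k'y$ has a class of bounded size for some $y\in Y$. Then $y\in H^{fc}$, and so $|O|$ is bounded.

Since $K$ is finitely generated, it has finitely many subgroups of each finite index. Hence some finite index subgroup $K_1$ centralizes $K^{fc}$. Then $C_H(K_1)$ contains $K^{fc}B=vC_H(K)\cap KB$, so it has finite index in $vC_H(K)$. Let $K_0$ be the centralizer in $K_1$ of a finite set of coset representatives.
\end{proof}

\begin{claim}\label{T}
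There is an admissible $K$ with property (T), finite center and $C_H(K)=vC_H(K)$.
\end{claim}

\begin{proof}
Start with an admissible $K$ such that $B=vC_H(K)$. Then $H^{fc}\leqslant B$. We show that $K/Z(K)=KB/B$ has property (T).

Let $\sigma_n$ be representations of this group with almost invariant unit vectors, and induce them from $KB$ to $H$. The induced representations $\pi_n$ are trivial on $H^{fc}$. They have almost invariant unit vectors $\eta_n$ whose component at the trivial coset has norm $[H:KB]^{-1/2}$. Since $W$ has property (T), there are $\cN$-central vectors $\xi_n\in L^2(\cM)\otimes\cH_{\pi_n}$ with $\|\xi_n-1\otimes\eta_n\|\to0$. They are also $\cZ$-central, because $\cZ\subseteq\cL(H^{fc})$.

By \eqref{adm} there are a homomorphism $\theta:\cL(K)\to\mathbb M_d(\cN\ot\cZ)$ and a nonzero row $w=(w_i)$ over $\cM$ with $xw=w\theta(x)$. The vectors $\zeta_n=\sum_iw_i\cdot\xi_n\cdot w_i^*$ are $\cL(K)$-central, and $\|\zeta_n-ww^*\otimes\eta_n\|\to0$. The coefficient of $\zeta_n$ at $v_1$ is thus a $\pi_n(K)$-invariant vector within $o(1)$ of $\tau(ww^*)\eta_n$. For large $n$, its component at the trivial coset is a nonzero $\sigma_n$-invariant vector. So $K/Z(K)$ has property (T).

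Put $K'=[K,K]$. The center of $K/[K',K']$ has finite index, so $K'/[K',K']$ is finite by Schur's theorem. The image of $K'$ in $K/Z(K)$ has finite index. By Serre's theorem on central extensions \cite[Theorem 1.7.11]{BHV}, $K'$ has property (T). In particular it is finitely generated, and hence admissible. Replace $K$ by the subgroup of $K'$ given by Claim \ref{red}.

By \eqref{adm}, $\cL(K)q$ is amenable relative to $\cN\ot\cZ$, and hence relative to $\cN$. So $\cL(K)q\prec^s\cN$ by Lemma \ref{facts}(c). Since $Z(K)\leqslant B$, we also have $\cL(Z(K))q\prec^s\cP$. By Lemma \ref{facts}(d), $\cL(Z(K))q\prec\C$, so $Z(K)$ is finite.
\end{proof}

Fix such a $K$ from now on, with $B=C_H(K)$.

\begin{claim}\label{normal}
The group $vC_H(B)$ normalizes $B$, and $N_H(B)/B$ is ICC. If $\sn(K)=1$, then $B$ is normal in $H$.
\end{claim}

\begin{proof}
If $g\in vC_H(B)$, then $gKg^{-1}$ centralizes the finite index subgroup $B\cap C_H(g)$ of $B$. So the property (T) group $gKg^{-1}\cap KB$ lies in $KB^{fc}$. Since $KB^{fc}/K$ is amenable, a finite index subgroup of $gKg^{-1}$ lies in $K$. Hence $B=vC_H(K)\subseteq gBg^{-1}$. Applying this to $g^{-1}$ gives equality.

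Suppose $g\in N_H(B)$ has finite class modulo $B$. Then $gkg^{-1}k^{-1}\in B$ for all $k$ in a finite index subgroup $K_1\leqslant K$. Both $k$ and $gkg^{-1}$ centralize $B$, so $k\mapsto gkg^{-1}k^{-1}$ is a homomorphism $K_1\to Z(B)$. Its image is finite by property (T). Hence $g\in vC_H(K)=B$.

If $\sn(K)=1$, then $\sn(K\cap hKh^{-1})=1$ for every $h\in H$. By Lemma \ref{supp}(4), $(K\cap hKh^{-1})B$ has finite index in $H$. Since $K\cap B$ is finite, $K\cap hKh^{-1}$ has finite index in $K$. Therefore $hBh^{-1}\subseteq vC_H(K)=B$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem B}]
Put $\cD=\cL(B)'\cap\cM$. Since $\cL(K)\subseteq\cD$ and $\cL(K)'\cap\cM=\cL(B)$, we have $\cD'\cap\cM=\cL(B)$. So $\cD$ and $\cL(B)$ have the same center $L^\infty(Y)$, and it contains $q$.

(1) By \eqref{adm}, Claim \ref{T} and $\spp(B)\neq0$, only the assertion about $\Lambda$ remains. We compute the fibers $\cD_y$, $y\in Y$, in two ways.

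By Claim \ref{normal}, $\cD\subseteq\cL(N_H(B))$. Hence $\cD$ is graded by $N_H(B)/B$, with components $\cD_\lambda=\cD\cap\cL(B)v_\lambda$ and $\cD_1=L^\infty(Y)$. By polar decomposition and maximality, $\cD_\lambda=L^\infty(Y)w_\lambda$ for a partial isometry $w_\lambda$ with $w_\lambda^*w_\lambda=w_\lambda w_\lambda^*\in L^\infty(Y)$. For $\lambda=kB$ with $k\in K$ we can take $w_\lambda=v_k$. So for almost every $y$, the set $\Lambda_y=\{\lambda:w_\lambda(y)\neq0\}$ is a subgroup containing $KB/B\cong K/Z(K)$, and $\cD_y=\cL_{c_y}(\Lambda_y)$ for a scalar cocycle $c_y$. The group $\Lambda_y$ is ICC, since it has finite index in $N_H(B)/B$.

Next, by \eqref{adm} there are a projection $p\in\cL(B)q$, a homomorphism $\theta:p\cL(B)p\to\cP$ and a nonzero partial isometry $v\in\theta(p)\cM p$ with $\theta(x)v=vx$. Let $\cP_1$ be the relative commutant of the image of $\theta$ in $\theta(p)\cP\theta(p)$. Then $v^*v=p'p$ for a projection $p'\in\cD q$, we have $vv^*\in\cN\ot\cP_1$, and
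\[v(p'\cD p'p)v^*=vv^*(\cN\ot\cP_1)vv^*.\]
Multiplying $v$ on the left by a partial isometry of $\cN\ot\cP_1$, we may assume that $vv^*=r\otimes r_1$. Since $\cD q\prec^s\cN\ot\cZ$, we get $r_1\cP_1r_1\prec_\cP\cZ$. So after shrinking $r_1$ we may assume that $r_1\cP_1r_1$ is abelian. Thus a corner of $\cD$ is the tensor product of $r\cN r$ and an abelian algebra. It follows that $\cD_y$ is an amplification of $\cN$ for a set of $y$ of positive measure. Take $\Lambda=\Lambda_y$ for one such $y$.

(2) Now $H$ is ICC. Hence $\cL(KB)'\cap\cM=\C$, so $\sn(K)=\spp(B)=1$, and $B$ is normal by Claim \ref{normal}. The group $B$ is ICC because $B^{fc}\subseteq H^{fc}$, and it is infinite because $\cP\prec\cL(B)$.

If $g\in vC_H(B)$, then $g$ centralizes a finite index normal subgroup $B_0$ of $B$. For $b\in B$, the element $b^{-1}gbg^{-1}\in B$ centralizes $B_0$, so it is trivial. Hence $vC_H(B)=C_H(B)$ and $\cD=\cL(C_H(B))$.

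Both $\cL(B)$ and $\cD$ are II$_1$ factors, and $\cL(B)\prec\cP$. By \cite[Proposition 12]{OP04}, there are a decomposition $\cM=\cN^s\ot\cP^{1/s}$ and a unitary $w$ with $w\cL(B)w^*\subseteq\cP^{1/s}$. Then $w\cD w^*=\cN^s\ot\cP_1$ for a factor $\cP_1$. Since $\cD\prec\cN$, we have $\cP_1=\mathbb M_d(\C)$ for some $d$. With $t=sd$ we get $w\cD w^*=\cN^t$ and, taking commutants, $w\cL(B)w^*=\cP^{1/t}$. In particular $\cL(C_H(B))$ and $\cL(B)$ generate $\cM$, so $H=C_H(B)\times B$.
\end{proof}

\section{Proofs of Theorem A and Corollary C}

\begin{proof}[\textbf{Proof of Theorem A}]
Identify the two algebras through $\Theta$. By Proposition \ref{biexact}, Theorem B applies with $\cP=\cL(A)$.

(1) If $A$ is trivial, this is Theorem \ref{super}(a). Otherwise Theorem B(2) gives $H=H_1\times H_2$ with $\cL(H_1)\cong\cL(W)^t$. By Theorem \ref{super}(a), $t=1$. So a unitary conjugates $\cL(W)$ onto $\cL(H_1)$ and $\cL(A)$ onto $\cL(H_2)$. The same theorem gives the formula on $\cL(W)$.

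(3) Take $K$ and $\Lambda$ from Theorem B(1). By Theorem \ref{super}(b), $\Lambda\cong W$. Put $H_0=KC_H(K)$ and $F=Z(K)$. Then $H_0/F\cong C_H(K)/F\times K/F$, and $K/F$ has finite index in $\Lambda$.

(2) Here $\cP=\cZ=L^\infty(X)$. Take $K$ and $B$ as in Section 6. Since $\cL(B)\prec\cZ$, the group $B$ is amenable. So $\sn(K)=\sn(KB)=1$ by Lemma \ref{supp}. Hence $\cL(B)\prec^s\cZ$, and by Claim \ref{normal} the subgroup $B$ is normal with ICC quotient $\Gamma=H/B$.

We have $\cZ\subseteq\cL(H^{fc})\subseteq\cL(B)$. Disintegrating over $X$, as in \cite[Section 6]{CFQT}, gives cocycle crossed product decompositions $\cL(W)\cong\cB_x\rtimes\Gamma$, where $\cB_x$ are the fibers of $\cL(B)$. Since $\cL(B)\prec^s\cZ$, almost every $\cB_x$ has a minimal projection $p_x$.

The action on $\cB_x$ preserves the trace, so the stabilizer $\Gamma_x$ of the central support of $p_x$ has finite index in $\Gamma$. The space $p_x\cB_xv_\gamma p_x$ is one-dimensional for $\gamma\in\Gamma_x$ and zero otherwise. Hence $\cL(W)^{\tau_x(p_x)}\cong\cL_{c_x}(\Gamma_x)$ for a scalar cocycle $c_x$. By Theorem \ref{super}(b), $p_x=1$, $\Gamma=\Gamma_x\cong W$, and $c_x$ is a coboundary.

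Therefore $\cL(B)=\cZ$. So $B=Z(H)$, $|B|=|A|$ and $X=\widehat B$. The cocycle $c_x$ is the image of the extension cocycle under the character $x$, and it is a coboundary exactly when $x$ extends to a character of $H$. Thus almost every character of $B$ is trivial on $B\cap[H,H]$, and so $B\cap[H,H]=1$.

Conversely, suppose that $H$ has the three properties, and put $B=Z(H)$. Every character of $B$ extends to $H$, and we can choose the extensions $x\mapsto\tilde x$ in a Borel way. Then $v_h\mapsto(x\mapsto\tilde x(h)u_{hB})$ extends to a trace preserving isomorphism $\cL(H)\to L^\infty(\widehat B)\ot\cL(W)$. Finally, $L^\infty(\widehat B)\cong\cL(A)$ because $|B|=|A|$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary C}]
If $\cL(H)\cong\cL(A\times W)$, then Theorem A(1) gives $H\cong B\times W$ with $\cL(B)\cong\cL(A)$. Superrigidity of $A$ gives $B\cong A$.
\end{proof}

The examples below use two facts. First, every $W\in\sW$ is directly indecomposable: nontrivial direct factors would be commuting non-amenable subgroups, contradicting Proposition \ref{solid} with $\cQ=\C$. Second, if $H_1\times H_2$ has trivial center, then each of its direct factors $K$ equals $(K\cap H_1)\times(K\cap H_2)$.

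\begin{ex}\label{ex1}
Suppose $W\in\sW$ is not perfect. Choose a surjection $\alpha:W\to\Z/n\Z$ with $n\geq2$, and put
\[H=\{(g,j)\in W\times\Z:\alpha(g)=j\bmod n\}.\]
By Theorem A(2), $\cL(H)\cong\cL(\Z\times W)$. A direct factor $K\cong W$ of $H$ would map onto $H/Z(H)=W$, by indecomposability. But property (T) forces $K\leqslant\ker\alpha\times\{0\}$. So $H$ has no such factor.
\end{ex}

\begin{ex}\label{ex2}
By \cite[Theorem C]{CFQOT}, some $W\in\sW$ with $C=\Z$ has a perfect central extension $\widetilde W$ by $\Z/2\Z$. Let $z_0,z_1,z_2$ be the nontrivial elements of $V=(\Z/2\Z)^2$. Let $H$ be the quotient of $V\times\bigoplus_{n\in\mathbb N}\widetilde W$ in which the center of the $n$-th copy of $\widetilde W$ is identified with $\langle z_{n\bmod3}\rangle$.

The algebra $\cL(H)$ has one summand for each character of $V$, and this summand is an infinite tensor product of twisted algebras of $W$. Every character kills some $z_j$, so infinitely many of these tensor factors are untwisted. Hence $\cL(H)\cong\cL(A\times W)$ with $A=H$.

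Suppose $K\cong W$ is a direct factor of $H$. Its image in $H/V=\bigoplus_nW$ is one of the summands, so $KV=\widetilde WV$ for one copy of $\widetilde W$. Taking commutator subgroups gives $K=\widetilde W$, which is impossible since $K$ has trivial center.
\end{ex}

\section{Infinite direct sums}

We use Ocneanu's theorem \cite[Chapter 1]{Oc} in the following form. Let a countable amenable group have a centrally free, approximately inner cocycle action on a McDuff II$_1$ factor $\cM$. Then this action is cocycle conjugate to ${\rm id}\otimes\beta$ on $\cM\ot\cR$, where $\beta$ is an outer action on $\cR$. Recall also that infinite tensor products of II$_1$ factors are McDuff.

\begin{proof}[\textbf{Proof of Theorem D}]
Suppose $\cM=\cL(H)=\cL(G)$. Then $H$ is ICC. Applying Theorem A(1) repeatedly, we get decompositions $H=K_1\times\dots\times K_n\times B_n$ with $K_n\cong W_n$ and $B_n=K_{n+1}\times B_{n+1}$, together with unitaries $w_n$ such that
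\[\cL(W_1\times\dots\times W_n)=w_n\cL(K_1\times\dots\times K_n)w_n^*.\]
Put $K=\bigoplus_nK_n$. The state $T\mapsto\Tr(Tw_ne_{\cL(K)}w_n^*)$ on $\langle\cM,e_{\cL(K)}\rangle$ restricts to $\tau$ on $\cM$ and is central for $\cL(W_1\times\dots\times W_n)$. So any weak$^*$ limit of these states is $\cM$-central. Its restriction to $\ell^\infty(H/K)$ is an invariant mean, and hence $H/K$ is amenable.

Conversely, let $H$ and $K$ be as in the statement. Every $h\in H$ acts on $K$ as $\prod_n\Ad(k_n)$ for unique elements $k_n\in K_n$. The group $H/C_H(K)$ is an extension of $K$ by the amenable group $\Lambda=H/KC_H(K)$, and this gives an approximately inner cocycle action of $\Lambda$ on $\cL(K)$.

A nontrivial element of $\Lambda$ has $k_n\neq1$ for infinitely many $n$. For these $n$, choose $g_n\in K_n$ not commuting with $k_n$. Then $(v_{g_n})$ is a central sequence of $\cL(K)$ that is moved by this element. So the action is centrally free, and Ocneanu's theorem applies.

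Since $K\cap C_H(K)=1$, the group $H$ is the fiber product of $H/C_H(K)$ and $H/K$ over $\Lambda$. So $\cL(H)$ is the crossed product of $\cL(K)$ by the pullback of this cocycle action to $H/K$. Hence $\cL(H)\cong\cL(K)\ot(\cR\rtimes H/K)$. The last algebra is amenable, and it is a factor because $H$ is ICC. By \cite{Co76} it is $\cR$. Thus $\cL(H)\cong\cL(G)\ot\cR\cong\cL(G)$.
\end{proof}

We end with a direct argument, in the spirit of \cite{Co75}, showing that $H$ need not equal $KC_H(K)$. It is independent of the rest of the paper.

\begin{ex}\label{ex3}
Let $W_n$ be any ICC property (T) groups with elements $k_n\in W_n$ of infinite order, and put $G=\bigoplus_nW_n$. Let $\alpha=\prod_n\Ad(k_n)\in{\rm Aut}(G)$, and consider the ICC group
\[H=(G\rtimes_\alpha\Z)\times S_\infty,\]
where $S_\infty$ is the group of finitary permutations of $\mathbb N$. Write $\cL(S_\infty)=\overline\bigotimes_n\cR$. Then $\cL(H)$ is the crossed product of $\overline\bigotimes_n(\cL(W_n)\ot\cR)$ by $\bigotimes_n\Ad(u_{k_n}\otimes1)$.

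Let $r\in\cR$ be a Haar unitary. Any two Haar unitaries in a II$_1$ factor are approximately unitarily equivalent. So there are unitaries $w_n,y_n\in\cL(W_n)\ot\cR$ with
\[w_n(u_{k_n}\otimes1)w_n^*=y_n(1\otimes r),\qquad\|y_n-1\|_2\leq2^{-n}.\]
The product $y=\bigotimes_ny_n$ converges to a unitary. The automorphism $\bigotimes_n\Ad(w_n)$ conjugates the action to $\Ad(y)\circ({\rm id}_{\cL(G)}\otimes\beta)$, where $\beta=\bigotimes_n\Ad(r)$. Therefore
\[\cL(H)\cong\cL(G)\ot(\cR\rtimes_\beta\Z)\cong\cL(G)\ot\cR\cong\cL(G).\]

Now suppose that $H=H_0\times A$, where $A$ is amenable and $H_0$ is generated by property (T) subgroups. Each $W_n$ is a direct factor of $H$, so $W_n\cap A$ is a direct factor of $W_n$. It is amenable and ICC and has property (T), so it is trivial. Hence $A\leqslant C_H(G)=S_\infty$. The quotient map $H\to\Z$ then kills both $A$ and $H_0$, which is absurd. In particular, $H$ is not the product of an amenable group and a direct sum of property (T) groups.
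\end{ex}

\begin{thebibliography}{CFQOT}

\bibitem[AMCFQ]{AMCFQ} J. F. Ariza Mej\'ia, I. Chifan, A. Fern\'andez Quero, \emph{Non-amenable C$^*$-superrigid groups that are not W$^*$-superrigid}, arXiv:2602.05290.

\bibitem[AMCOS]{AMCOS} J. F. Ariza Mej\'ia, I. Chifan, D. Osin, B. Sun, \emph{McDuff superrigidity for group II$_1$ factors}, arXiv:2511.23123.

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's property (T)}, Cambridge Univ. Press, 2008.

\bibitem[BO]{BO} N. Brown, N. Ozawa, \emph{C$^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem[CD]{CD} J. Curda, D. Drimbe, \emph{Examples of W$^*$ and C$^*$-superrigid product groups}, arXiv:2602.05618.

\bibitem[CdSS]{CdSS} I. Chifan, R. de Santiago, T. Sinclair, \emph{W$^*$-rigidity for the von Neumann algebras of products of hyperbolic groups}, Geom. Funct. Anal. 26 (2016).

\bibitem[CFQOT]{CFQOT} I. Chifan, A. Fern\'andez Quero, D. Osin, H. Tan, \emph{W$^*$-superrigidity for property (T) groups with infinite center}, arXiv:2503.12742.

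\bibitem[CFQT]{CFQT} I. Chifan, A. Fern\'andez Quero, H. Tan, \emph{Rigidity results for group von Neumann algebras with diffuse center}, arXiv:2403.01280.

\bibitem[CIOS]{CIOS} I. Chifan, A. Ioana, D. Osin, B. Sun, \emph{Wreath-like products of groups and their von Neumann algebras I: W$^*$-superrigidity}, Ann. of Math. 198 (2023).

\bibitem[CN]{CN} I. Chifan, N. Vijayakumar Nair, \emph{Structural results for twisted II$_1$ factors of product groups}, arXiv:2612.16171.

\bibitem[CU]{CU} I. Chifan, B. Udrea, \emph{Some rigidity results for II$_1$ factors arising from wreath products of property (T) groups}, J. Funct. Anal. 278 (2020).

\bibitem[CY]{CY} I. Chifan, Z. Yang, \emph{Bi-exact wreath-like product groups}, arXiv:2609.24923.

\bibitem[Co75]{Co75} A. Connes, \emph{Outer conjugacy classes of automorphisms of factors}, Ann. Sci. \'Ec. Norm. Sup\'er. 8 (1975).

\bibitem[Co76]{Co76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976).

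\bibitem[DD]{DD} C. Ding, D. Drimbe, \emph{Relative solidity for biexact groups in measure equivalence}, arXiv:2503.24167.

\bibitem[DHI]{DHI} D. Drimbe, D. Hoff, A. Ioana, \emph{Prime II$_1$ factors arising from irreducible lattices in products of rank one simple Lie groups}, J. Reine Angew. Math. 757 (2019).

\bibitem[DV]{DV} M. Donvil, S. Vaes, \emph{W$^*$-superrigidity for groups with infinite center}, arXiv:2410.13417.

\bibitem[GK]{GK} L. Ge, R. Kadison, \emph{On tensor products of von Neumann algebras}, Invent. Math. 123 (1996).

\bibitem[Io]{Io} A. Ioana, \emph{Uniqueness of the group measure space decomposition for Popa's $\mathcal{HT}$ factors}, Geom. Funct. Anal. 22 (2012).

\bibitem[IPV]{IPV} A. Ioana, S. Popa, S. Vaes, \emph{A class of superrigid group von Neumann algebras}, Ann. of Math. 178 (2013).

\bibitem[Is]{Is} Y. Isono, \emph{On fundamental groups of tensor product II$_1$ factors}, J. Inst. Math. Jussieu 19 (2020).

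\bibitem[MvN]{MvN} F. J. Murray, J. von Neumann, \emph{On rings of operators IV}, Ann. of Math. 44 (1943).

\bibitem[Oc]{Oc} A. Ocneanu, \emph{Actions of discrete amenable groups on von Neumann algebras}, Lecture Notes in Math. 1138, Springer, 1985.

\bibitem[OP04]{OP04} N. Ozawa, S. Popa, \emph{Some prime factorization results for type II$_1$ factors}, Invent. Math. 156 (2004).

\bibitem[OP10]{OP10} N. Ozawa, S. Popa, \emph{On a class of II$_1$ factors with at most one Cartan subalgebra}, Ann. of Math. 172 (2010).

\bibitem[Oz]{Oz} N. Ozawa, \emph{Solid von Neumann algebras}, Acta Math. 192 (2004).

\bibitem[Po]{Po} S. Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups I}, Invent. Math. 165 (2006).

\bibitem[PV]{PV} S. Popa, S. Vaes, \emph{Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of free groups}, Acta Math. 212 (2014).

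\bibitem[Va08]{Va08} S. Vaes, \emph{Explicit computations of all finite index bimodules for a family of II$_1$ factors}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[Va13]{Va13} S. Vaes, \emph{One-cohomology and the uniqueness of the group measure space decomposition of a II$_1$ factor}, Math. Ann. 355 (2013).

\bibitem[Zh]{Zh} S. Zhou, \emph{ICC property (T) groups without W$^*$-superrigidity}, arXiv:2608.02327.

\end{thebibliography}

\end{document}
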